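\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\textsl{Step} \arabic*.,wide=13pt,itemsep=8pt}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
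\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Ivol}{\mathrm{Ivol}}
\newcommand{\rvol}{\mathrm{rvol}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\md}{\mathrm{md}}

\begin{document}
\title[Boundedness of slc stable minimal models]{A numerical criterion for boundedness of stable minimal models with slc singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semi-log canonical stable minimal models $(X,B),A$ of fixed dimension and Iitaka volume, with coefficients in a DCC set of real numbers. We prove that they are bounded once two of the numbers $(K_X+B)^i\cdot A^{d-i}$ are bounded from above on each component, and $A$ has degree bounded away from zero on the rational curves in the Iitaka fibers which meet the non-klt locus. The last condition is empty for klt pairs, and it cannot be omitted even for plt surfaces. For a finite coefficient set, our conditions are also necessary. In addition, we settle a conjecture of M.~Zhu on klt models for which $\vol(K_X+B+A)$ is bounded.
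\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The ground field is algebraically closed and has characteristic zero.

\medskip
A good minimal model of intermediate Kodaira dimension carries no preferred ample divisor. Birkar \cite{Bir22} therefore adds an effective divisor which is ample along the Iitaka fibration, and constructs moduli spaces for the resulting objects. The construction rests on a boundedness theorem. In this article we determine which numerical data such a theorem needs.

\begin{definition}[Stable minimal models, \cite{Bir22}]
An \emph{slc stable minimal model} $(X,B),A$ is a connected projective slc pair $(X,B)$ with an $\bR$-Cartier $\bR$-divisor $A\geq0$ such that
\begin{itemize}
\item $K_X+B$ is semi-ample, and
\item for all small $t>0$, the pair $(X,B+tA)$ is slc and $K_X+B+tA$ is ample.
\end{itemize}
We write $\cS_{slc}(d,\Phi)$ for the set of those of dimension $d$ for which the coefficients of $B$ and $A$ lie in $\Phi\subset\bR^{\geq0}$. The subsets $\cS_{lc}(d,\Phi)$ and $\cS_{klt}(d,\Phi)$ are defined by the singularities of $(X,B)$. For DCC $\Phi$, a set of such models is \emph{bounded} if there is $r$ such that every member has a very ample divisor $H$ with $H^d\leq r$ and $(K_X+B+A)\cdot H^{d-1}\leq r$.
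\end{definition}

Two kinds of boundedness theorem are known for these objects. The first fixes the whole polynomial $(K_X+B+tA)^d$. For slc models with rational DCC coefficients it is due to Birkar \cite[Theorem 1.12]{Bir22}, under an assumption on the volumes of the fibers which Hu, Liu and Shen have recently removed \cite[Corollary 1.3]{HLS26}. The second is due to M.~Zhu \cite[Theorem 1.5]{Zhu23} and is our starting point. It treats klt models with real DCC coefficients and fixed Iitaka volume, and asks for upper bounds on all the numbers $(K_X+B)^i\cdot A^{d-i}$, $0\leq i\leq d$. Its method does not reach slc singularities.

A parallel line of work forgets $A$ and bounds only the klt pair $(X,B)$; see \cite{Jia22,HH23,JJZ25}. H.~Zhu \cite{Zhu26} has recently proved such boundedness for finite sets of rational coefficients, assuming about $A$ only that it is integral and relatively ample with bounded volume on a general fiber. These results do not control the given divisor $A$, and they fail for lc pairs.

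Our criterion uses four invariants.

\begin{definition}\label{invariants}
Let $(X,B),A$ be an lc stable minimal model of dimension $d$. Put $L=K_X+B$, let $f\colon X\to Z$ be the contraction defined by $L$, and write $L\sim_\bR f^*N$. Let $s=\dim Z$, let $n=d-s$, and let $F$ be a general fiber. We define
\begin{itemize}
\item the \emph{Iitaka volume} $\Ivol=N^s$, which is $1$ if $s=0$;
\item the \emph{relative volume} $\rvol=(A|_F)^n$, which is $1$ if $n=0$;
\item the \emph{height} $\hgt=L^{s-1}\cdot A^{n+1}$, which is $0$ if $s=0$;
\item the \emph{minimal degree} $\md=\inf_C A\cdot C\in[0,+\infty]$, where $C$ runs over the rational curves which are contracted by $f$ and meet $\Nklt(X,B)$.
\end{itemize}
For an slc model, each component of the normalization, with the conductor added to the boundary, is an lc stable minimal model. We define $\Ivol$ as the sum, $\rvol$ and $\hgt$ as the maxima, and $\md$ as the minimum over these components.
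\end{definition}

For normal $X$ we have
\[
(L+tA)^d=\binom dn\,\Ivol\cdot\rvol\cdot t^n+\binom d{n+1}\,\hgt\cdot t^{n+1}+O(t^{n+2}).
\]
Our main theorem says that the remaining coefficients are irrelevant. In this respect it resembles the theorem of Koll\'ar and Matsusaka \cite{KM83} on the two leading coefficients of a Hilbert polynomial.

\begin{thm}\label{main}
Let $d\in\bN$, let $u,v,w,\delta\in\bR^{>0}$, and let $\Phi\subset\bR^{\geq0}$ be a DCC set. The models in $\cS_{slc}(d,\Phi)$ with
\[
\Ivol=v,\qquad \rvol\leq u,\qquad \hgt\leq w,\qquad \md\geq\delta
\]
form a bounded family.
\end{thm}

For klt pairs $\md=+\infty$. Thus Theorem \ref{main} contains \cite[Theorem 1.5]{Zhu23}, with the $d+1$ inequalities there replaced by one. The condition on $\md$ is also automatic when a fixed multiple of $A$ is Cartier.

One would like to drop this condition altogether, but that is impossible. Example \ref{ex1} shows that \cite[Theorem 1.5]{Zhu23} is already false for plt surfaces. In fact, for finite coefficient sets our hypotheses characterize boundedness.

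\begin{thm}\label{converse}
Let $\Phi\subset\bR^{\geq0}$ be finite. A subset $\cE\subset\cS_{slc}(d,\Phi)$ is bounded if and only if, on $\cE$, the invariant $\Ivol$ takes finitely many values, $\rvol$ and $\hgt$ are bounded from above, and $\md$ is bounded away from zero.
\end{thm}

We claim the ``only if'' part for finite $\Phi$ only. The next result holds for DCC sets and needs no condition on curves.

\begin{thm}\label{thresholds}
Let $d,u,v,w,\Phi$ be as in Theorem \ref{main}. There is $\lambda>0$ with the following property. If $(X,B),A\in\cS_{slc}(d,\Phi)$ has $\Ivol=v$, $\rvol\leq u$ and $\hgt\leq w$, then $(X,B+\lambda A)$ is slc, $K_X+B+\lambda A$ is ample, and $|(K_X+B)^i\cdot A^{d-i}|\leq1/\lambda$ for all $i$.
\end{thm}

Finally, \cite[Conjecture 1.4]{Zhu23} predicts that in the klt case one may replace the intersection numbers by $\vol(K_X+B+A)$. Note that $K_X+B+A$ need not be nef.

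\begin{thm}\label{conjecture}
Let $d,u,v,w,\Phi$ be as in Theorem \ref{main}. Consider the models in $\cS_{klt}(d,\Phi)$ with $\Ivol=v$, $\rvol\leq u$ and $\vol(K_X+B+A)\leq w$. Then the couples $(X,\Supp(B+A))$ form a bounded family. If $\Phi$ is bounded from above, so do the models $(X,B),A$.
\end{thm}

This proves the conjecture for bounded $\Phi$. For unbounded $\Phi$ the conjecture fails as stated, because the coefficients of $A$ can grow (Example \ref{ex2}).

\medskip
\paragraph{\textbf{Sketch of proofs}}
We first extend the effective adjunction formula of \cite{Bir21,Zhu23} to lc fibers with real coefficients, keeping track of log discrepancies. By Birkar's results on generalized pairs, the log discrepancies of $(X,B)$ in $[0,1]$ then lie in a fixed finite set.

Next we bound $\vol(L+A)$. Semipositivity makes $cL+A$ nef over general complete intersection curves in $Z$, for a fixed $c$. Log concavity of mixed intersection numbers then bounds the volume in terms of the height. No induction on the dimension is needed.

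We thus obtain a bounded log smooth model $Y$, and continue along the lines of \cite{HMX18}. A convexity argument and invariance of plurigenera allow us to assume that $Y\dashrightarrow Z$ is a morphism. The height bounds the coefficients of $A$ on $Y$ over points of codimension at most one in $Z$, and negativity bounds the others. This gives Theorem \ref{thresholds}.

The remaining obstacle is that $X\dashrightarrow Y$ may contract divisors. They are monomial over $Y$, and one with a large weight produces a rational curve of small degree which meets $\Nklt(X,B)$. Hence $\md\geq\delta$ lets us extract them all on a bounded model. We then move the coefficients to a fixed rational point, compatibly with the gluing of components, and apply boundedness of stable pairs.

We do not use the recently announced theorems on good minimal models and uniform indices which are discussed in \cite{HLS26}.

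\section{Preliminaries}

\subsection{Notation}
We write $D\in\Phi$ if the nonzero coefficients of $D$ lie in $\Phi$. We may assume $1\in\Phi$, and $\gamma$ denotes the least positive element of $\Phi$. A number or set is \emph{fixed} if it depends only on the numerical data of the statement being proved. The letters $L,f,Z,N,s,n,F$ keep the meaning of Definition \ref{invariants}.

We write $D=D^+-D^-$ with $D^\pm\geq0$ having no common component, and $D\preceq D'$ if $D'-D$ is pseudo-effective. To compare or intersect $\bR$-Cartier divisors on birational varieties, we pull them back to a common resolution. Log discrepancies are denoted by $a(E,X,B)$. The additive monoid generated by $I\subset\bR^{\geq0}$ is $\langle I\rangle$.

Let $(X,B)$ be lc with $K_X+B\sim_\bR0$ over $Z$. For a prime divisor $P$ over $Z$, let $t_P(B)$ be the lc threshold of the pullback of $P$ over the generic point of $P$, computed on suitable birational models. The adjunction formula $K_X+B\sim_\bR f^*(K_Z+B_Z+M_Z)$ defines a generalized lc pair with $a(P,Z,B_Z+M_Z)=t_P(B)$; see \cite[Subsection 2.3]{Zhu23}.

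The \emph{rational envelope} of $x_0\in\bR^k$ is the smallest rational affine subspace containing it. A rational affine function which vanishes at $x_0$ vanishes on the envelope. Let $x\mapsto D(x)$ be a rational affine family of divisors on $X$, and suppose that $D(x_0)$ is $\bR$-linearly equivalent to the pullback of an ample divisor on $Z$. Then the same holds for all $x$ near $x_0$ in the envelope. Indeed, the real span of the principal divisors and the pullbacks of Cartier divisors is defined over $\bQ$, and ampleness is open.

\subsection{Known results}

\begin{thm}[Hacon--M\textsuperscript{c}Kernan--Xu]\label{HMX}
Fix $d$ and a DCC set $\Phi$.
\begin{enumerate}
\item \cite[Theorems 1.1 and 1.5]{HMX14} For lc pairs $(X,B)$ of dimension $d$ with $B\in\Phi$, the lc thresholds of effective Cartier divisors satisfy the ACC. If $X$ is projective and $K_X+B\equiv0$, the coefficients of $B$ lie in a fixed finite set.
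\item \cite[Theorem 1.3]{HMX14} There is a fixed $m$ such that $|\lfloor m(K_X+B)\rfloor|$ is birational for every such projective pair with $K_X+B$ big.
\item \cite[Lemma 3.2]{HMX13} Let $W$ be smooth and projective of dimension $d$, let $|M|$ be free and birational, let $H=2(2d+1)M$, and let $D$ be reduced. Then $D\cdot H^{d-1}\leq2^d\vol(K_W+D+H)$.
\item \cite[Theorem 1.1]{HMX18} Consider projective slc $\bQ$-pairs $(X,\Delta)$ of dimension $d$ with $\Delta\in\Phi$ and $K_X+\Delta$ ample of given volume. The couples $(X,\Supp\Delta)$ are bounded.
\item \cite[Theorem 1.2 and Corollary 1.4]{HMX18} Let $(\cY,\Delta)$ be projective and log smooth over a smooth affine variety $T$, with $\Delta$ a $\bQ$-boundary. If one closed fiber has a good minimal model, then all do. In that case $H^0(\cY,m(K_\cY+\Delta))\to H^0(\cY_t,m(K_{\cY_t}+\Delta_t))$ is surjective for every closed $t$, whenever $m\Delta$ is integral.
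\end{enumerate}
\end{thm}

Let $\cF_{glc}(s,\Psi)$ be the set of projective generalized lc pairs $(Z,B_Z+M_Z)$ of dimension $s$ such that $N=K_Z+B_Z+M_Z$ is ample, $B_Z\in\Psi$, and the nef part is a combination of nef Cartier divisors with coefficients in $\Psi$.

\begin{thm}\label{gpairs}
For a DCC set $\Psi$, the following hold on $\cF_{glc}(s,\Psi)$.
\begin{enumerate}
\item There is a fixed $c_0>0$ such that $K_Z+c_0N$ is big.
\item The volumes $N^s$ satisfy the DCC.
\item Once $N^s$ is given, the generalized log discrepancies which are at most $1$ lie in a finite set.
\end{enumerate}
\end{thm}
Part (1) is \cite[Theorem 8.1]{BZ16}, applied on a log resolution. Parts (2) and (3) are \cite[Theorems 1.1 and 1.4]{Bir21}; the latter is quoted as Theorem 1.5 in \cite{Zhu23}.

\begin{thm}\label{MMP}
Let $(X,\Delta)$ be a pair, projective over $U$.
\begin{enumerate}
\item \cite[Theorem 1.1]{Fuj11} Let $U$ be a point. Then $\overline{NE}(X)$ is generated by its $(K_X+\Delta)$-nonnegative part, the image of the cone of curves of the non-lc locus, and rational curves $C$ with $0<-(K_X+\Delta)\cdot C\leq2\dim X$.
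\item \cite[Theorem 1.1]{Has19} If $D\geq0$ is $\bR$-Cartier, $(X,\Delta+D)$ is lc and $K_X+\Delta+D\sim_\bR0/U$, then $(X,\Delta)$ has a good minimal model or a Mori fiber space over $U$.
\item \cite[Theorem 1.2]{Has19} If $(X,\Delta)$ is lc and has a good minimal model over an open subset of $U$ which meets the image of every lc center, then it has one over $U$.
\item \cite[Theorem 1.5 and Lemma 2.13]{HH20} Let $U$ be a point, let $(X,\Delta)$ be lc, and let $K_X+\Delta$ be pseudo-effective. A good minimal model exists if $\Delta\geq H$ for an effective ample $\bR$-divisor $H$. It also exists if $(X,\Delta)$ is klt and the invariant Iitaka dimension of $K_X+\Delta$ equals its numerical dimension.
\end{enumerate}
\end{thm}
If a $\bQ$-factorial dlt pair has a minimal model, every MMP with scaling of an ample divisor terminates \cite[Theorem 4.1]{Bir12}.

\begin{thm}\label{CY}
Fix $d$, $u$, a DCC set $\Phi$, a finite set $J\subset[0,1]$, and $m\in\bN$. Let $(V,\Gamma)$ be a projective lc pair of dimension at most $d$, and let $g\colon V\to Z$ be a contraction with $K_V+\Gamma\sim_\bR0/Z$.
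\begin{enumerate}
\item \textup{(\cite[Theorem 3.3]{HLX23}, building on \cite{HLS24}.)} If $\Gamma\in J$, then $\Gamma=\sum r_l\Gamma_l$, where $\sum r_l=1$, the $r_l>0$ lie in a fixed finite set, a fixed multiple of $\Gamma_l$ is integral, $(V,\Gamma_l)$ is lc, and $K_V+\Gamma_l\sim_\bQ0/Z$. The discriminant and moduli b-divisors of $\Gamma$ are the same combinations of those of the $\Gamma_l$.
\end{enumerate}
Assume further that $A\in\Phi$ is an effective divisor which, over a dense open subset of $Z$, is semi-ample and contains no lc center, and that its volume on a general fiber lies in $(0,u]$.
\begin{enumerate}[resume]
\item \textup{(\cite[Theorem 6.4]{Bir23}, on a general fiber.)} If $\Gamma\in\Phi$, then $(V,\Gamma+\lambda_0A)$ is lc over the generic point of $Z$, for a fixed $\lambda_0\in(0,1]$.
\item \textup{(\cite[Lemma 3.1]{Zhu23}, after \cite{Bir21}.)} If $\Gamma$ is rational and we have an adjunction formula $m(K_V+\Gamma)\sim mg^*(K_Z+B_Z+M_Z)$, then a fixed multiple of its moduli divisor is Cartier on a high resolution of $Z$.
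\end{enumerate}
\end{thm}

The following semipositivity statement is known, cf.\ \cite{PX17}. We prove the version we need by Viehweg's fiber product trick.

\begin{lem}\label{semipositive}
Let $V\to C$ be a contraction from a normal projective variety to a smooth curve. Let $(V,\Delta)$ be a pair which is lc over the generic point of $C$, with $K_V+\Delta$ ample over $C$. Then $K_{V/C}+\Delta$ is nef.
\end{lem}
\begin{proof}
Fix a finite cover $C'\to C$ with $C'$ smooth of positive genus. Let $V_r$ be the normalization of $V\times_C\dots\times_CV\times_CC'$, with $r$ copies of $V$ and projections $p_1,\dots,p_r,p'$. The fiber product is integral. The product of the smooth loci is a local complete intersection in it, with complement of codimension at least two. Hence
\[
K_{V_r}+\Delta_r\sim_\bR\sum_ip_i^*(K_{V/C}+\Delta)+p'^*K_{C'},
\]
where $\Delta_r\geq0$ is the sum of the pullbacks of $\Delta$ and the conductor. This divisor is ample over $C'$. The non-lc locus and all rational curves lie in fibers over $C'$, so it is nef by Theorem \ref{MMP}(1). Given a curve $R\subset V$, we test on a curve above its diagonal copy and get $r(K_{V/C}+\Delta)\cdot R+c\geq0$, with $c$ independent of $r$. Let $r\to\infty$.
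\end{proof}

\subsection{Polytopes of boundaries in families}
Let $P_\sigma$ and $N_\sigma$ be the positive and negative parts of Nakayama \cite{Nak04}. A pseudo-effective $\bR$-Cartier divisor $D$ on a normal projective variety is \emph{good} if $P_\sigma(p^*D)$ is semi-ample for some resolution $p$. Adding an effective $p$-exceptional divisor to $p^*D$ does not change the positive part. By \cite[Theorem 1.1]{BH14}, an lc pair $(X,\Delta)$ has a good minimal model if and only if $K_X+\Delta$ is good. The positive part is then pulled back from that model.

\begin{lem}\label{finitemodels}
Let $(Y,\Sigma)$ be projective and log smooth. Let $\cP$ be a rational polytope of boundaries supported on $\Sigma$, with $K_Y+\Delta$ good for all $\Delta\in\cP$. Then $\cP$ has a finite rational triangulation such that the pairs in each simplex have a common semi-ample model.
\end{lem}
\begin{proof}
This is the argument of \cite[Lemma 7.1]{BCHM10}; compare \cite{MZ23}. Weak lc models of a pair with a good minimal model are semi-ample. The boundaries for which a given birational contraction is a weak lc model are cut out by finitely many rational linear inequalities \cite[Proposition 3.2]{Bir11}. So it suffices to prove the following. If the $\bQ$-factorial dlt pairs $(V,\Delta)$ in a polytope have good minimal models over $U$, then finitely many birational contractions supply weak lc models for all of them.

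We use induction on the dimension of the polytope, and by compactness we work near one point $\Delta_0$. A terminating MMP for $\Delta_0$ is a partial MMP for all nearby $\Delta$. Thus we may assume that $K_V+\Delta_0$ is semi-ample over $U$ and defines $V\to U'$. For given $\Delta$ and small $t>0$, the bound on lengths of extremal rays shows that an MMP for $\Delta_0+t(\Delta-\Delta_0)$ over $U$ is an MMP for $\Delta$ over $U'$. So every $(V,\Delta)$ has a good minimal model over $U'$.

Models over $U'$ are constant along rays from $\Delta_0$. By induction, applied to the proper faces, finitely many of them suffice. Each of these is a semi-ample model over $U'$ on a subpolytope containing $\Delta_0$. Adding a large multiple of $K_V+\Delta_0$ at the vertices shows that it is a semi-ample model over $U$ on a neighborhood of $\Delta_0$ in that subpolytope.
\end{proof}

A \emph{log smooth family} $(\cY,\Sigma)\to T$ is projective and log smooth over a smooth affine variety, with $\Sigma$ reduced, and we require $\cY$ and all strata to have irreducible fibers. We identify a divisor supported on $\Sigma$ with its restrictions to the fibers.

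\begin{lem}\label{family}
Let $(\cY,\Sigma)\to T$ be a log smooth family, and let $\cP$ be a rational polytope of boundaries supported on $\Sigma$. Assume that, for one closed point $o$, the divisor $K_{\cY_o}+\Delta$ is good for all $\Delta\in\cP$. Then there are a finite rational triangulation of $\cP$, an integer $m>0$, and a dense open $T^\circ\subset T$ with the following property.

Let $\Delta^0,\dots,\Delta^r$ be the vertices of a simplex. Then the divisors $D_l=m(K_\cY+\Delta^l)$ are integral. For a closed point $t\in T^\circ$, take a resolution $q\colon W\to\cY_t$ on which $q^*D_l=M_l+G_l$, where $G_l$ is the fixed part and $M_l$ is free. Then for all real $c_l\geq0$,
\[
P_\sigma\Big(\sum c_lq^*D_l\Big)=\sum c_lM_l.
\]
Moreover, for integers $k_l\geq0$, the number $h^0(\cY_t,\sum k_lD_l)$ is independent of $t$.
\end{lem}
\begin{proof}
Triangulate $\cP$ by Lemma \ref{finitemodels} on $\cY_o$. Choose $m$ so that the $D_l$ are integral and become free on the corresponding semi-ample models. Fix a simplex and put
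\[
R=\bigoplus_{k\in\bZ_{\geq0}^{r+1}}H^0\Big(\cY,\sum k_lD_l\Big).
\]
Let $S\subset R$ be the $\cO(T)$-subalgebra generated by the $H^0(\cY,D_l)$. By Theorem \ref{HMX}(5), the graded pieces of $R$ are locally free and commute with base change. This gives the last assertion.

The ring $R\otimes k(o)$ is the section ring of finitely many free divisors, so it is finite over the image of $S$. Lift homogeneous module generators, and let $R'\subset R$ be the $S$-module they generate. By Nakayama's lemma in each degree, $R/R'$ is a torsion $\cO(T)$-module.

Trivializing the $D_l$ on an affine open set $\mathcal U\subset\cY$ embeds $R$ in the finitely generated $S$-algebra $\cO(\mathcal U)[x_0,\dots,x_r]$. By generic freeness in the form of \cite[Lemma 8.1]{HR74}, the quotient of this algebra by the finitely generated $S$-submodule $R'$ becomes free over $\cO(T)$ after shrinking $T$. It contains $R/R'$, so now $R=R'$.

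Thus every section of $\sum k_lD_l$ on $\cY_t$ is integral over the image of $S$, and so vanishes along $\sum k_lG_l$. The fixed part of $|\sum k_lq^*D_l|$ is therefore $\sum k_lG_l$. These divisors are good by Theorem \ref{HMX}(5), which proves the formula for rational $c_l$. The coefficients of $N_\sigma$ are convex functions, hence continuous on the relative interior of each face. The formula follows for real $c_l$.
\end{proof}

\subsection{Smooth models}
A \emph{smooth model} of a projective lc pair $(X,\Delta)$ is a projective log smooth pair $(Y,\Sigma)$, with $\Sigma=\sum\Sigma_j$ reduced, together with a birational map $Y\dashrightarrow X$. We require $\Sigma$ to contain the strict transform $\tilde\Delta$ and the reduced exceptional divisor $\Exc$ of this map. The model is \emph{complete} if $X\dashrightarrow Y$ contracts no divisor. A smooth model of $(X,B),A$ means one of $(X,B+tA)$ for small $t>0$.

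We denote a common resolution by $p\colon W\to X$ and $q\colon W\to Y$, and put $K_Y+\Delta_Y=q_*p^*(K_X+\Delta)$ and $A_Y=q_*p^*A$. Suppose that $K_X+\Delta$ is nef. By the negativity lemma, $G=q^*(K_Y+\Delta_Y)-p^*(K_X+\Delta)$ is effective and $q$-exceptional. For every prime divisor $E$ over $X$,
\begin{equation}\label{discrepancy}
a(E,X,\Delta)=a(E,Y,\Sigma)+\sum_ja(\Sigma_j,X,\Delta)\ord_E\Sigma_j+\ord_EG.
\end{equation}
All terms are nonnegative. The first is an integer, which vanishes exactly when $E$ is \emph{monomial}, that is, given by a monomial valuation at a stratum of $\Sigma$. Any finite set of monomial divisors is extracted by a sequence of blow-ups of strata. If $E$ lies on $X$, the left side is at most $1$. In particular,
\begin{equation}\label{negativepart}
q^*(\Delta_Y^-)\ \text{is $p$-exceptional.}
\end{equation}

We prove uniform bounds by showing that every sequence has a subsequence on which a bound holds. A \emph{family of smooth models} for a sequence $(X_i,B_i),A_i$ is a log smooth family $(\cY,\Sigma)\to T$ with closed points $t_i$, such that the fiber $Y_i$ over $t_i$ is a smooth model of the $i$-th term, and each proper closed subset of $T$ contains $t_i$ for only finitely many $i$. We freely pass to subsequences, shrink $T$, make finite \'etale base changes, and replace $\cY$ by a higher log resolution, adding its exceptional divisors to $\Sigma$.

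The next lemma is the birational boundedness argument of \cite{HMX13}.

\begin{lem}\label{birational}
Fix $d$ and a DCC set $\Phi$. Consider projective lc pairs $(X,B)$ of dimension $d$ with an $\bR$-Cartier divisor $A\geq0$, and put $L=K_X+B$. Assume that $B,A\in\Phi$, and that for small $t>0$ the pair $(X,B+tA)$ is lc and $L+tA$ is big.
\begin{enumerate}
\item There is a fixed $m$ such that some resolution of $X$ carries a free birational linear system $|M|$ with $M\preceq m(L+A)$.
\item Every sequence on which $\vol(L+A)$ is bounded has a subsequence with a family of smooth models having the following property. For each relatively ample divisor $\cH$ on $\cY$, or on a higher model, there is $\alpha$ with $\cH|_{Y_i}\preceq\alpha(L_i+A_i)$ for almost all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
On a log resolution $W\to X$, let $\Delta_W$ be obtained from $\tilde B+\tilde A+\Exc$ by lowering every coefficient greater than $1$ to $1$. Let $\Sigma_W$ be its support. The coefficients lie in a fixed DCC set, and $K_W+\Delta_W$ is big. Sections of its multiples are sections of the same multiples of $L+A$. Theorem \ref{HMX}(2) gives, on a suitable $W$, a system $|M|$ as in (1) which also satisfies $M\preceq m(K_W+\Delta_W)$.

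Since $K_W+(d+1)M$ is pseudo-effective,
\[
\gamma\Sigma_W\leq\Delta_W\preceq(1+(d+1)m)(K_W+\Delta_W).
\]
In the situation of (2), it follows from Theorem \ref{HMX}(3) that $M^d$ and $\Sigma_W\cdot M^{d-1}$ are bounded. So the image of $W$ under $|M|$, with the divisorial part of the image of $\Sigma_W$, moves in a bounded family.

Take for $T$ a minimal closed subset of the parameter space containing infinitely many terms. Resolve the generic fiber, spread out, and make a finite base change. Let $\Sigma$ consist of the exceptional locus and the preimages of the marked divisor and of the singular locus. This is a family of smooth models. The pullback of the hyperplane class is big over $T$ and induces $M$, which gives the last assertion.
\end{proof}

\section{Effective adjunction formula for lc fibers}
We begin with the index of the fibers. They need not form a bounded family, so we argue on birational models.

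\begin{lem}\label{index}
In the setting of Lemma \ref{birational}, assume that $B$ is rational, $K_X+B\sim_\bQ0$, and $\vol(A)\leq u$. Then $m(K_X+B)\sim0$ for an integer $m>0$ depending only on $d,\Phi,u$.
\end{lem}
\begin{proof}
Take a sequence with a family of smooth models, and write $\Gamma_i=(B_i)_{Y_i}$. The sub-pair $(Y_i,\Gamma_i)$ is crepant to $(X_i,B_i)$. By \eqref{negativepart}, $K_{Y_i}+\Gamma_i^+\sim_\bQ\Gamma_i^-$ is good, with negative part $\Gamma_i^-$. So $\Gamma_i^-$ is the only effective divisor in its numerical class.

No coefficient of $\Gamma_i^+$ increases strictly along a subsequence. Otherwise, extracting that divisor on a dlt model of $(X_i,B_i)$ would contradict Theorem \ref{HMX}(1). Hence we may assume $\Gamma_i^+\leq\Gamma_1^+$. Numerical triviality is deformation invariant, so $K_{Y_1}+\Gamma_i\equiv0$. Thus the effective divisor $\Gamma_1^+-\Gamma_i^++\Gamma_i^-$ on $Y_1$ is numerically equivalent to $\Gamma_1^-$. They are therefore equal, that is, $\Gamma_i=\Gamma_1$.

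Choose $m$ with $m(K_{Y_1}+\Gamma_1)\sim0$. By Theorem \ref{HMX}(5), the system $|m(K_{Y_i}+\Gamma_1^+)|$ is nonempty for all $i$. Its member must be $m\Gamma_1^-$, so $m(K_{X_i}+B_i)\sim0$.
\end{proof}

Part (1) of the next theorem follows the method of \cite[Section 3]{Zhu23}, where the fibers are klt.

\begin{thm}\label{adjunction}
Fix $d$, $u$ and a DCC set $\Phi$. There are a finite set $I\subset\bR^{>0}$ and a DCC set $\Psi$ such that the following hold for every model in $\cS_{lc}(d,\Phi)$ with $\rvol\leq u$.
\begin{enumerate}
\item There is an adjunction formula with $(Z,B_Z+M_Z)\in\cF_{glc}(s,\Psi)$.
\item Let $E$ be a prime divisor over $X$. If $E$ dominates $Z$, then $a(E,X,B)\in\langle I\rangle$. Otherwise $\ord_E$ restricts on $k(Z)$ to $m_E\ord_P$, for a prime divisor $P$ over $Z$ and an integer $m_E>0$, and
\[
a(E,X,B)-m_E\,a(P,Z,B_Z+M_Z)\in\langle I\rangle.
\]
\end{enumerate}
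\end{thm}
\begin{proof}
\begin{steps}
\item By Theorem \ref{HMX}(1), applied to $F$, the horizontal coefficients of $B$ lie in a fixed finite set. On a log resolution $W\to X$, let $\Gamma_W$ be the horizontal part of $\tilde B+\Exc$. After blowing up the vertical strata of $\lfloor\Gamma_W\rfloor$, all lc centers of $(W,\Gamma_W)$ dominate $Z$.

Over a dense open set $U\subset Z$, the divisor $K_W+\Gamma_W$ is the pullback of $L$ plus an effective exceptional divisor. An MMP over $X$ with scaling contracts the latter after finitely many steps \cite[Theorem 1.8]{Bir12}, and so gives a dlt model of $(X,B)$ over $U$. By Theorem \ref{MMP}(3), we can continue with an MMP over $Z$ to a good minimal model $(V,\Gamma)$. This changes nothing over $U$.

Let $g\colon V\to Z'$ be the contraction over $Z$ defined by $K_V+\Gamma$. Then $Z'\to Z$ is birational. Let $A_V$ be the closure of the pullback of $A$ over $U$. Since $A$ contains no lc center, this pullback is the strict transform, so $A_V\in\Phi$.

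On a common resolution, $K_X+B$ and $K_V+\Gamma$ differ by a vertical divisor which is $\bR$-linearly trivial over $Z'$. It is therefore the pullback of an $\bR$-Cartier divisor on $Z'$. Such a difference affects neither the moduli b-divisor, nor horizontal log discrepancies, nor the numbers $a(E)-m_Et_P$.

\item Write $\Gamma=\sum r_l\Gamma_l$ as in Theorem \ref{CY}(1), so that $t_P(\Gamma)=\sum r_lt_P(\Gamma_l)$ for all $P$. Each $t_P$ is concave, so it is affine on the convex hull of the $\Gamma_l$. We may thus replace each $\Gamma_l$ by $(1-\theta)\Gamma_l+\theta\bar\Gamma$, where $\bar\Gamma$ is their average and $\theta>0$ is a fixed small rational number, and adjust the $r_l$. Now every $(V,\Gamma_l)$ has the same lc places as $(V,\Gamma)$. Hence $A_V$ contains none of its lc centers.

Lemma \ref{index}, applied to the general fibers, gives a fixed $m$ such that $m(K_V+\Gamma_l)$ is linearly equivalent to a vertical divisor. This divisor is a pullback, so
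\[
m(K_V+\Gamma_l)\sim mg^*N_l,\qquad N_l=K_{Z'}+B_{l,Z'}+M_{l,Z'}.
\]
By Theorem \ref{CY}(3), after replacing $m$ by a fixed multiple, $mM_l$ is nef and Cartier on a high resolution of $Z'$. We take $M=\sum(r_l/m)(mM_l)$ as the moduli part. The coefficients of $B_Z$ lie in a fixed DCC set by Theorem \ref{HMX}(1). This proves (1).

\item If $E$ dominates $Z$, the displayed equivalence gives $a(E,V,\Gamma_l)\in\frac1m\bZ_{\geq0}$. Otherwise we compare coefficients along $E$ and along $P$, and find
\[
a(E,V,\Gamma_l)\equiv-m_E\ord_PN_l\equiv m_Et_P(\Gamma_l)\pmod{\tfrac1m\bZ}.
\]
Moreover $a(E,V,\Gamma_l)\geq m_Et_P(\Gamma_l)$, by the definition of the threshold. Summing with the weights $r_l$ proves (2), where $I$ is the set of possible values of $r_l/m$.\qedhere
\end{steps}
\end{proof}

\begin{cor}\label{finite}
Fix $d,u,v$ and a DCC set $\Phi$. For the models in $\cS_{slc}(d,\Phi)$ with $\Ivol=v$ and $\rvol\leq u$, the number of components of the normalization and their Iitaka volumes take finitely many values. The log discrepancies of these components which are at most $1$ lie in a fixed finite set $\Lambda$. In particular, the coefficients of $B$ lie in a fixed finite set.
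\end{cor}
\begin{proof}
By Theorems \ref{adjunction}(1) and \ref{gpairs}(2), the Iitaka volumes of the components lie in a DCC set of positive numbers. There are only finitely many ways to write $v$ as a sum of its elements. By Theorem \ref{gpairs}(3), the generalized log discrepancies of the bases in $[0,1]$ form a finite set $\Lambda'$. By Theorem \ref{adjunction}(2), we may take $\Lambda=\langle I\cup\Lambda'\rangle\cap[0,1]$.
\end{proof}

From now on $\epsilon$ denotes the least positive element of $\Lambda$.

\section{Volumes and thresholds of stable minimal models}

\subsection{The height bounds the volume}

\begin{prop}\label{volume}
Fix $d,u,v,w$ and a DCC set $\Phi$. There is $c$ such that every model in $\cS_{lc}(d,\Phi)$ with $\Ivol=v$, $\rvol\leq u$ and $\hgt\leq w$ satisfies the following.
\begin{enumerate}
\item $\vol(L+A)\leq c$.
\item If $s\geq1$ and $H$ is a nef divisor on a birational model with $H\preceq\alpha(L+A)$, then $A\cdot H^n\cdot L^{s-1}\leq c\alpha^n$.
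\end{enumerate}
\end{prop}
\begin{proof}
If $s=0$, then $\vol(L+A)=\rvol$. Assume $s\geq1$.
\begin{steps}
\item Let $\lambda_0$ be given by Theorem \ref{CY}(2). By Theorems \ref{adjunction} and \ref{gpairs}(1), $K_Z+c_0N$ is big for a fixed $c_0$. Put $c_1=(1+c_0)/\lambda_0$ and $D=c_1L+A$.

Let $C\subset Z$ be cut out by $s-1$ general members of any very ample system $|H_Z|$. Then $C$ is a smooth curve in the smooth locus of $Z$, and $V=f^{-1}(C)$ is normal. By adjunction,
\[
K_{V/C}+(B+\lambda_0A)|_V\equiv(L+\lambda_0A)|_V-(K_Z\cdot C)F.
\]
This divisor is nef by Lemma \ref{semipositive}. Adding $((K_Z+c_0N)\cdot C)F$, we find that $D|_V$ is nef.

\item Put $\beta=w+(n+1)c_1uv$, so that $D^{n+1}\cdot L^{s-1}\leq\beta$. Let $Q$ be a nef $\bR$-divisor on a resolution $p\colon W\to X$, with $Q\preceq\alpha D$. We claim that
\begin{equation}\label{mixed}
Q^k\cdot D^{n+1-k}\cdot L^{s-1}\leq\alpha^k\beta\qquad(0\leq k\leq n+1).
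\end{equation}
For $\alpha'>\alpha$, the divisor $\alpha'D-Q$ is big. So for general $C$ its restriction to $p^{-1}(V)$ is pseudo-effective. Both $Q$ and $D$ are nef there, and hence
\[
Q^k\cdot D^{n+1-k}\cdot(f^*H_Z)^{s-1}\leq\alpha'^kD^{n+1}\cdot(f^*H_Z)^{s-1}.
\]
Let $\alpha'\to\alpha$, and approximate $N$ by rational multiples of very ample divisors. This proves \eqref{mixed}. Part (2) follows with $k=n$, since $L+A\preceq D$ and $D-A$ is nef.

\item Let $M$ and $m$ be as in Lemma \ref{birational}(1). Let $Q_0\preceq L+A$ be any nef $\bR$-divisor on a birational model. Put $Q=Q_0+M$ and $a_k=Q^{n+k}\cdot L^{s-k}$. The degree of $M$ on a general fiber is a positive integer, so $a_0\geq M^n\cdot L^s\geq v$. By \eqref{mixed}, $a_1\leq(m+1)^{n+1}\beta$. The sequence $a_0,\dots,a_s$ is log concave by the Khovanskii--Teissier inequalities. Therefore
\[
Q_0^d\leq a_s\leq\frac{a_1^s}{a_0^{s-1}}\leq\frac{\big((m+1)^{n+1}\beta\big)^s}{v^{s-1}}.
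\]
By Fujita approximation, $\vol(L+A)$ is the supremum of the numbers $Q_0^d$.\qedhere
\end{steps}
\end{proof}

\subsection{Bounded models over the base}

\begin{lem}\label{stabilize}
Let $\Lambda\subset[0,1]$ be finite and let $(Y,\Sigma)$ be projective and log smooth. There is a sequence of blow-ups of strata $Y'\to Y$, depending only on $\Lambda$ and the combinatorics of $\Sigma$, with the following property. Let $(X,B)$ be an lc pair with smooth model $(Y,\Sigma)$, such that $K_X+B$ is nef and its log discrepancies in $[0,1]$ lie in $\Lambda$. Then, on a common resolution of $X$ and $Y'$, the divisor
\[
q^*(K_{Y'}+B_{Y'}^+)-p^*(K_X+B)
\]
is effective and $p$-exceptional.
\end{lem}
\begin{proof}
Let $b$ be the cardinality of $\langle\Lambda\rangle\cap[0,1]$. To a stratum of codimension $k$ we attach the cone $\bR_{\geq0}^k$ of monomial valuations $\nu_e$, with basis $\mathbf e_1,\dots,\mathbf e_k$, and the box $\Pi=\{0,\dots,b\}^k$. Choose $Y'\to Y$ so that, in each of these cones, its subdivision refines the arrangement of all hyperplanes spanned by points of $\Pi$. This is achieved by principalizing finitely many monomial ideals. Let $\Sigma'$ be the reduced preimage of $\Sigma$.

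Fix a stratum, cut out by $\Sigma_1,\dots,\Sigma_k$. With $G$ as in \eqref{discrepancy} for $Y$, put
\[
\phi(e)=\sum_je_j\,a(\Sigma_j,X,B)+\nu_e(G).
\]
For integral $e$, this is an integer multiple of a log discrepancy of $(X,B)$. The function $\phi$ is nonnegative and homogeneous. It is also concave. Indeed, $-G$ is nef over the smooth variety $Y$, so $G$ is a limit of rational multiples of divisors defined by ideal sheaves on $Y$; and the value of $\nu_e$ on an ideal is a minimum of linear functions of $e$. In particular $\phi$ is nondecreasing in each variable.

Let $e$ be integral with $\phi(e)\leq1$ and $e_j>b$. If $\phi(e-\mathbf e_j)<\phi(e)$, then by concavity the $e_j+1$ numbers $\phi(e-i\mathbf e_j)$, $0\leq i\leq e_j$, are distinct elements of $\langle\Lambda\rangle\cap[0,1]$. This is impossible. Hence $\phi(e)=\phi(e^0)$, where $e^0\in\Pi$ has coordinates $\min\{e_j,b\}$.

Define
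\[
\phi_0(e)=\max\Big\{\sum_{x\in\Pi}c_x\phi(x)\ \Big|\ c_x\geq0,\ \sum c_xx=e\Big\}.
\]
Then $\phi_0\leq\phi$, and by the previous paragraph equality holds at all integral $e$ with $\phi(e)\leq1$. The domains of linearity of $\phi_0$ are spanned by points of $\Pi$, so $\phi_0$ is linear on the cones of $Y'$. Let $\phi'$ be the function which is linear on these cones and agrees with $\phi$ on their rays. Then $\phi_0\leq\phi'\leq\phi$, and $\phi'$ computes the monomial log discrepancies of $(Y',B_{Y'})$.

Now let $E$ be a prime divisor on $X$, and let $G'$ be the divisor in \eqref{discrepancy} for $Y'$. If $E$ is monomial, we have shown that $a(E,X,B)=a(E,Y',B_{Y'})$, that is, $\ord_EG'=0$. If not, then $a(E,Y',\Sigma')\geq1$, and \eqref{discrepancy} again gives $\ord_EG'=0$. We conclude by \eqref{negativepart}.
\end{proof}

Part (2) below is our substitute for boundedness of the bases; for the latter with rational coefficients, see \cite{BH22}.

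\begin{prop}\label{overbase}
Take a sequence in $\cS_{lc}(d,\Phi)$ with $\Ivol=v$, $\rvol\leq u$ and $\hgt\leq w$. Some subsequence has a family of smooth models as in Lemma \ref{birational}(2) such that
\begin{enumerate}
\item the maps $g_i\colon Y_i\dashrightarrow Z_i$ are morphisms, and $g_i^*N_i\sim_\bR\cL|_{Y_i}$ for one $\bR$-divisor $\cL$ on $\cY$;
\item there is $\eta>0$ such that $N_i\cdot C\geq\eta$ for all $i$ and all curves $C\subset Z_i$.
\end{enumerate}
\end{prop}
\begin{proof}
A family exists by Proposition \ref{volume} and Lemma \ref{birational}. By Corollary \ref{finite} and Lemma \ref{stabilize}, we may assume that $\Theta=(B_i)_{Y_i}^+$ is independent of $i$, and that $q^*(K_{Y_i}+\Theta)-p^*L_i$ is effective and $p$-exceptional.

For $\Theta'$ near $\Theta$ in its rational envelope, put $L'=p_*q^*(K_{Y_1}+\Theta')$. By Subsection 2.1, $\Theta'$ is a boundary, $L'$ is semi-ample, and $q^*(K_{Y_1}+\Theta')-p^*L'$ is effective and $p$-exceptional. So $K_{Y_1}+\Theta'$ is good, and Lemma \ref{family} applies to a rational polytope containing $\Theta$.

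Write $K_\cY+\Theta=\sum c_lD_l$ with all $c_l>0$, using the vertices of a simplex. Resolve the relative base loci of the $D_l$ and shrink $T$. By Theorem \ref{HMX}(5), we obtain relatively free divisors $\cM_l$ which restrict to the movable parts on the fibers. Put $\cL=\sum c_l\cM_l$. By Lemma \ref{family}, $p^*L_i=q^*(\cL|_{Y_i})$. Thus every curve contracted by $q$ is contracted in $Z_i$, and (1) follows from the rigidity lemma.

Each $\cM_l|_{Y_i}$ is free and numerically trivial over $Z_i$, so it is the pullback of a free Cartier divisor on $Z_i$. This gives (2) with $\eta=\min c_l$.
\end{proof}

\subsection{Proof of Theorem \ref{thresholds}}
\begin{proof}
By Corollary \ref{finite}, we may work on the normalization and assume that $X$ is normal. Take a sequence as in Proposition \ref{overbase}, with $s$ constant, and a relatively very ample divisor $\cH$. We drop the index $i$ when possible. Since $Y\to Z$ is a morphism, $p^*A$ is nef over $Y$, and
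\begin{equation}\label{comparison}
p^*L=q^*(K_Y+B_Y),\qquad p^*A\leq q^*A_Y.
\end{equation}
Intersection numbers of $\cH$, $\cL$ and the $\Sigma_j$ on the fibers do not depend on $i$. Hence neither does $\dim g(\Sigma_j)$.
\begin{steps}
\item We show that the coefficients of $A_Y$ are bounded. We have $\cH|_Y\preceq\alpha(L+A)$ with $\alpha$ independent of $i$. If $s=0$, then $A$ is ample and $A_Y\cdot\cH^{d-1}\leq\alpha^{d-1}u$, which suffices.

Let $s\geq1$. By Proposition \ref{volume}(2), $A_Y\cdot\cH^n\cdot\cL^{s-1}$ is bounded. This bounds the coefficient of every $\Sigma_j$ with $\dim g(\Sigma_j)\geq s-1$. Suppose that the other coefficients are unbounded. Divide $A_Y$ by its largest coefficient and pass to a limit. We obtain a nonzero effective divisor $E$ supported on $\Sigma$, with $k:=\dim g(\Supp E)\leq s-2$.

We argue as in Shokurov's negativity lemma \cite[Lemma 3.3]{Bir12}. Cut one fiber $Y$ by the pullbacks of $k$ general very ample divisors on $Z$ and by $d-2-k$ general members of $|\cH|_Y|$. The resulting smooth surface is generically finite over its image in $Z$, and $E$ restricts to a nonzero contracted divisor on it. This divisor has negative square. So some component $E_0$ of $E$, with $\dim g(E_0)=k$, satisfies
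\[
E\cdot\xi<0,\qquad\text{where }\xi=E_0\cdot\cL^k\cdot\cH^{d-2-k}.
\]
Here we use that, on $E_0$, the $k$-th powers of the pullbacks of any two ample divisors on $Z$ are numerically proportional.

On the other hand, for every $i$,
\[
A_Y\cdot\xi\geq p^*A\cdot\tilde E_0\cdot(p^*L)^k\cdot(q^*\cH)^{d-2-k}\geq0.
\]
The first inequality holds because $q^*A_Y-p^*A$ is effective and does not contain the strict transform $\tilde E_0$. The second holds because $A+cL$ is nef for large $c$, and $\tilde E_0\cdot(p^*L)^{k+1}\equiv0$. In the limit we get $E\cdot\xi\geq0$, a contradiction.

\item The components of $B_Y$ with coefficient $1$ do not occur in $A_Y$, since $A$ contains no lc center. All other coefficients of $B_Y$ are at most $1-\epsilon$. By Step 1, there is $\lambda_1\in(0,1]$, independent of $i$, such that $(Y,B_Y+\lambda_1A_Y)$ is sub-lc. By \eqref{comparison}, $(X,B+\lambda_1A)$ is lc.

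\item A curve $C$ with $(L+\lambda_1A)\cdot C<0$ is not contracted by $f$, so $L\cdot C\geq\eta$. By Theorem \ref{MMP}(1), $(1+2d/\eta)L+\lambda_1A$ is nef. Since $L+tA$ is ample for small $t>0$, it is ample for all $0<t<\lambda_1/(1+2d/\eta)$.

Fix such a $t$. The nef divisors $L$ and $L+tA$ are both $\preceq L+A$, so their mixed intersection numbers lie between $0$ and $\vol(L+A)$. By Proposition \ref{volume}(1), all the numbers $L^j\cdot A^{d-j}$ are bounded.\qedhere
\end{steps}
\end{proof}

\section{Boundedness of slc stable minimal models}

\subsection{Rational curves of small degree}

\begin{lem}\label{curves}
Let $(X,\Delta)$ be a projective lc pair with $D=K_X+\Delta$ ample, and let $(Y,\Sigma)$ be a smooth model. Every prime divisor $E$ on $X$ which is exceptional over $Y$ is monomial. If $e=\ord_E\Sigma_j>0$, then $a(\Sigma_j,X,\Delta)\leq1/e$, and the center of $\Sigma_j$ on $X$ meets a rational curve $C$ with $D\cdot C\leq1/e$.
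\end{lem}
\begin{proof}
On a common resolution, $E$ is covered by $q$-contracted curves on which $p^*D$ is positive, and hence $G$ is negative. So $\ord_EG>0$. By \eqref{discrepancy}, $E$ is monomial and $e\cdot a(\Sigma_j,X,\Delta)\leq1$.

Set the $j$-th weight of $E$ equal to zero. The result is nonzero, as $E$ is exceptional over $Y$. So it is $b$ times the weight vector of a monomial divisor $E'$, where $b\geq1$ is prime to $e$. By blowing up strata of $\Sigma-\Sigma_j$, we may assume that $E'$ lies on $Y$. Then $E$ is extracted by the weighted blow-up $Y_1\to Y$ of a component of $E'\cap\Sigma_j$, with weights $(b,e)$. We take $G$ for this new $Y$, and assume that $W$ dominates $Y_1$. Still $\ord_EG\leq1$, by \eqref{discrepancy}.

Let $S\subset Y$ be a general complete intersection surface. Let $S_1\subset Y_1$ and $S_2\subset W$ be its preimages, with $\rho\colon S_2\to S_1$. Let $R\subset S_1$ be one of the exceptional curves of $S_1\to S$, so that $R^2=-1/(be)$. Near $R$, the pushforward of $G|_{S_2}$ is $(\ord_EG)R$. Hence
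\[
p^*D\cdot\rho^*R=-G\cdot\rho^*R=\frac{\ord_EG}{be}\leq\frac1{be}.
\]

Let $z$ be the point where $R$ meets the strict transform of $\Sigma_j\cap S$. It is a cyclic quotient singularity of order $b$, so $bR$ is Cartier near $z$. Let $\Omega\subset S_2$ be the union of $\rho^{-1}(z)$ and the strict transform of $R$. It is a connected union of rational curves, each of which has coefficient at least $1/b$ in $\rho^*R$. So each has $p^*D$-degree at most $1/e$.

The strict transform of $R$ passes through a general point of $E$, so it is not contracted by $p$. Also $\Omega$ meets the strict transform of $\Sigma_j$. Thus $p(\Omega)$ is a connected curve which meets the center of $\Sigma_j$, and one of its components is the required curve.
\end{proof}

\subsection{From complete models to boundedness}
Let $(Y,\Sigma)$ be a complete smooth model of an lc stable minimal model, and put $\Theta=\tilde B+\Exc$. A rational polyhedral cone $\cC$ of effective divisors supported on $\tilde A$ is \emph{admissible} if one of the following holds:
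\begin{enumerate}[label=(\alph*)]
\item every nonzero member has the same support as $\tilde A$;
\item $(X,B)$ is klt, and every member is either vertical over $Z$ or contains all horizontal components of $\tilde A$.
\end{enumerate}

\begin{lem}\label{goodpolytope}
If $\cC$ is admissible, there is a rational polytope $\cP$ of boundaries supported on $\Sigma$ which contains $\Theta+A'$ for all small $A'\in\cC$, and such that $K_Y+\Delta$ is good for all $\Delta\in\cP$.
\end{lem}
\begin{proof}
Let $B'$ run over a small rational polytope around $B$ in its rational envelope. Then $(X,B')$ is lc with the same lc places as $(X,B)$, and $L'=K_X+B'$ is $\bR$-linearly equivalent to the pullback of an ample divisor on $Z$. Choose $t>0$ such that all $(X,B'+2tA)$ are lc. Let $A'$ run over a small rational truncation of $\cC$, so that $A'\leq tA/2$. We use the same letter for strict transforms of $A'$. Let $\cP$ consist of the divisors $\Delta=\tilde B'+A'+\Exc$.

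Let $\pi\colon X'\to X$ be a $\bQ$-factorial dlt model of $(X,B'+tA)$. Then $\pi^*A$ is the strict transform of $A$. The formula for $\Delta$ defines a dlt boundary $\Delta'$ on $X'$, with $K_{X'}+\Delta'=\pi^*L'+A'$. It also defines a boundary on a common log resolution of $X'$ and $Y$, whose log canonical divisor exceeds the pullback from either model by an effective exceptional divisor. So it suffices to show that $\pi^*L'+A'$ is good. This is clear if $A'=0$.

In case (b), the pair $(X',\Delta')$ is klt. Up to $\bR$-linear equivalence, every vertical divisor is bounded above by a multiple of $\pi^*L'$. So if $A'$ is vertical, then $\pi^*L'+A'$ has invariant Iitaka dimension and numerical dimension $s$. Otherwise it is big. Theorem \ref{MMP}(4) applies in both cases.

In case (a), Theorem \ref{MMP}(2) with $D=t\pi^*A-A'$ gives the lc model of $(X',\Delta')$ over $X$. We replace $X'$ by it, which does not affect goodness. Now $A'$ is $\pi$-ample. For $0<\theta_3\ll\theta_2\ll\theta_1\ll1$, the divisor $H=\theta_1\pi^*L'+\theta_2\pi^*A+\theta_3A'$ is ample, and
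\[
\pi^*L'+A'=(1-\theta_1)(\pi^*L'+\Xi)+H,\qquad \Xi=\frac{(1-\theta_3)A'-\theta_2\pi^*A}{1-\theta_1}.
\]
Since $0\leq\Xi\leq t\pi^*A$, the divisor $\pi^*L'+\Xi$ is the log canonical divisor of an lc pair. Add to its boundary a general effective divisor which is $\bR$-linearly equivalent to $H/(1-\theta_1)$, and apply Theorem \ref{MMP}(4).
\end{proof}

Call a sequence of lc stable minimal models \emph{prepared} if it has a family of complete smooth models on which $\Theta$ is independent of $i$, and all $\tilde A_i$ lie in one cone which is admissible for every $i$. For a divisor $\Delta$ supported on $\Sigma$, let $\Delta_{X_i}$ be its pushforward from $Y_i$ to $X_i$.

\begin{lem}\label{simplex}
After passing to a subsequence, a prepared sequence admits an integer $m>0$ and a rational simplex $\cQ$ of boundaries, with vertices $\Delta^l$ and relative interior $\cQ^\circ$, such that
\begin{enumerate}
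\item for each $i$, we have $\Theta+t\tilde A_i\in\cQ^\circ$ for all small $t>0$;
\item the divisors $H_{l,i}=m(K_{X_i}+\Delta^l_{X_i})$ are Cartier and free;
\item $(X_i,\Delta_{X_i})$ is lc for $\Delta\in\cQ$, and $K_{X_i}+\Delta_{X_i}$ is ample for $\Delta\in\cQ^\circ$;
\item the numbers $h^0(X_i,\sum k_lH_{l,i})$, $k_l\in\bZ_{\geq0}$, are independent of $i$, and hence so are the intersection numbers of the $H_{l,i}$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{goodpolytope} to the first term, and then Lemma \ref{family}. The triangulation is finite, so we may assume (1). Fix $i$ and a small $t>0$. Since $(X_i,B_i+tA_i)$ is lc and $L_i+tA_i$ is ample, the negativity lemma shows that
\[
q^*(K_{Y_i}+\Theta+t\tilde A_i)-p^*(L_i+tA_i)
\]
is effective. It is $p$-exceptional because the model is complete. In the notation of Lemma \ref{family}, it therefore equals $\sum c_lG_l$, and $p^*(L_i+tA_i)=\sum c_lM_l$, with all $c_l>0$.

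So each $G_l$ is $p$-exceptional, and each $M_l$ is the pullback of a free divisor on $X_i$, namely $H_{l,i}$. This gives (2), and (4) follows from Lemma \ref{family}. One positive combination of the free divisors $H_{l,i}$ is ample, so all are. Finally, $p^*(K_{X_i}+\Delta_{X_i})\leq q^*(K_{Y_i}+\Delta)$ for $\Delta\in\cQ$, which gives log canonicity.
\end{proof}

\begin{prop}\label{glue}
Let $(X_i,B_i),A_i$ be slc stable minimal models whose normalizations have components $X_i^1,\dots,X_i^k$. Assume that, for each $j$, the sequence of the $X_i^j$ is prepared. Then some subsequence of the couples $(X_i,\Supp(B_i+A_i))$ is bounded.
\end{prop}
\begin{proof}
Apply Lemma \ref{simplex} for each $j$, with a common $m$, and let $\cQ$ be the product of the simplices. Each $\Delta\in\cQ$ defines an lc boundary on the normalization of $X_i$. It contains the conductor with coefficient $1$, since this holds at a point of $\cQ^\circ$. Removing the conductor and pushing forward gives a divisor $\Delta_i$ on $X_i$. For $\Delta\in\cQ^\circ$, its support is $\Supp(B_i+A_i)$.

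Let $S_i$ be the normalization of the conductor, with its gluing involution $\tau_i$. For rational $\Delta$, Koll\'ar's gluing theorem \cite[Theorem 5.38]{Kol13} says that $K_{X_i}+\Delta_i$ is $\bQ$-Cartier, so that $(X_i,\Delta_i)$ is slc, provided that the different on $S_i$ is $\tau_i$-invariant.

The coefficient of the different along a prime divisor of $S_i$ is an affine function of $\Delta$. By Lemma \ref{simplex}(2) and (3), its values at the vertices lie in $\frac1m\bZ\cap[0,1]$. Only finitely many such functions exist. So $\tau_i$-invariance defines a rational affine subspace from a finite list, and we may assume that this subspace is independent of $i$.

The subspace meets $\cQ^\circ$, because $(X_i,B_i+tA_i)$ is slc for small $t$. Choose a rational point $\Delta$ in the intersection. The pairs $(X_i,\Delta_i)$ are slc, their coefficients lie in a finite set of rational numbers, and $K_{X_i}+\Delta_i$ is ample of constant volume. We conclude by Theorem \ref{HMX}(4).
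\end{proof}

Note that a set of models is bounded if the couples $(X,\Supp(B+A))$ and the coefficients of $A$ are bounded.

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Let $\lambda$ be given by Theorem \ref{thresholds}. The coefficients of $A$ lie in $[\gamma,1/\lambda]$. Take a sequence of models. By Corollary \ref{finite}, we may assume that the number of components of the normalization and their Iitaka volumes are constant. By Proposition \ref{glue}, it suffices to show that a sequence of normal models satisfying our hypotheses has a prepared subsequence.

Take a family of smooth models and $\eta$ as in Proposition \ref{overbase}. Put $\Delta=B+\frac\lambda2A$. Let $E\subset X$ be a prime divisor which is exceptional over $Y$. It is monomial by Lemma \ref{curves}. We claim that each weight $e=\ord_E\Sigma_j$ satisfies
\[
e\leq\frac2{\min\{\epsilon,\eta,\lambda\delta\}}.
\]
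Suppose not. Since $(X,B+\lambda A)$ is lc,
\[
a(\Sigma_j,X,B)\leq2a(\Sigma_j,X,\Delta)\leq2/e<\epsilon.
\]
So $\Sigma_j$ is an lc place of $(X,B)$, and the rational curve $C$ of Lemma \ref{curves} meets $\Nklt(X,B)$. Since $L+\lambda A$ is nef,
\[
L\cdot C\leq2(K_X+\Delta)\cdot C\leq2/e<\eta.
\]
So $C$ is contracted by $f$. Then $A\cdot C\leq2/(\lambda e)<\delta$, contradicting $\md\geq\delta$.

One sequence of blow-ups of strata of $\Sigma$ extracts all monomial divisors with weights within this bound. After it, the models are complete. By Corollary \ref{finite}, we may assume that $\Theta$ and $\Supp\tilde A$ are constant. Fix an integer $c\geq1/(\gamma\lambda)$. The effective divisors supported on $\tilde A$ in which any two coefficients $x,x'$ satisfy $x\leq cx'$ form an admissible cone of type (a). It contains every $\tilde A_i$, so the sequence is prepared.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
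\begin{proof}
The conditions are sufficient by Theorem \ref{main}. Conversely, take a sequence in a bounded set $\cE$, with very ample divisors $H$ as in the definition. On a resolution of each component, $K+(d+1)H$ is pseudo-effective. Hence $X$ and $\Supp(B+A)$ have bounded degree.

After passing to a subsequence, the number of components is constant, and each component of the normalization has a family of smooth models which are log resolutions. These models are complete. As $\Phi$ is finite, we may assume that $\Theta$ and $\tilde A$ are constant. So each sequence of components is prepared, with a cone of type (a), and Lemma \ref{simplex} applies.

For one fixed $t>0$, the ample divisor $L_i+tA_i$ is a fixed positive combination of the free divisors $H_{l,i}$. Its degree on all curves is therefore bounded away from zero, and so is $\md$.

Similarly, $L_i$ is a fixed positive combination of some of the $H_{l,i}$, and these descend to free divisors on $Z_i$. By Lemma \ref{simplex}(4), $\dim Z_i$ and the intersection numbers of the descended divisors are constant. So $\Ivol$ is constant. The numbers $L_i^j\cdot A_i^{d-j}$ are constant too, and hence so are $\rvol$ and $\hgt$. Since the sequence was arbitrary, the theorem follows.
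\end{proof}

\subsection{Proof of Theorem \ref{conjecture}}
\begin{proof}
Take a sequence of such models, with a family of smooth models from Lemma \ref{birational}. By Corollary \ref{finite}, $(X,B)$ is $\epsilon$-lc. Let $E\subset X$ be a prime divisor which is exceptional over $Y$. Then \eqref{discrepancy} gives
\[
a(E,Y,\Sigma)+\epsilon\ord_E\Sigma\leq1.
\]
If $\ord_E\Sigma=0$, the first term is at least $2$. So $\ord_E\Sigma>0$, the divisor $E$ is monomial, and its weights are at most $1/\epsilon$. After blowing up strata, we may assume that the models are complete. We may also assume that $\Theta$, $\Supp\tilde A$, and the set of horizontal components of $\tilde A$ are constant.

By Theorem \ref{CY}(2), the horizontal coefficients of $A$ lie in $[\gamma,1/\lambda_0]$. Fix an integer $c\geq1/(\gamma\lambda_0)$. The effective divisors supported on $\tilde A$ in which any two horizontal coefficients satisfy $x\leq cx'$ form an admissible cone of type (b). It contains every $\tilde A_i$. Proposition \ref{glue} gives the first assertion, and the second follows from it.
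\end{proof}

\section{Examples}
None of the first three conditions in Theorem \ref{converse} follows from the others. Let $X$ be the product of an elliptic curve and a curve of genus $g\geq2$, let $B=0$, and let $A$ consist of $a\geq1$ constant sections and $b\geq0$ fibers. Then $\Ivol=2g-2$, $\rvol=a$, $\hgt=2ab$, and $\md=+\infty$. The next example treats the fourth condition. Weighted blow-ups of this kind are a standard source of accumulating volumes of log surfaces.

\begin{example}\label{ex1}
Let $Y=C_1\times C_2$ be a product of elliptic curves. Let $S$ be a fiber of $Y\to C_2$, and let $D_1,D_2$ be distinct fibers of $Y\to C_1$. Choose coordinates at $S\cap D_1$ with $D_1=(x=0)$ and $S=(y=0)$. For $k\geq2$, let $\pi\colon X\to Y$ be the blow-up of the ideal $(y,x^k)$, with exceptional curve $R$. Then $R^2=-1/k$ and $K_X=kR$. Put
\[
B=\tilde S=\pi^*S-kR,\qquad A=\tilde D_1+\tilde D_2=\pi^*(D_1+D_2)-R.
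\]
We have $L=\pi^*(K_Y+S)$, so $(X,B)$ is plt, its only lc center is $\tilde S$, and $L$ defines $X\to C_2$. Since $A\cdot\tilde S=1$ and $A\cdot R=1/k$, the divisor $A$ is ample over $C_2$. Thus $(X,B),A\in\cS_{lc}(2,\{1\})$, and
\[
\Ivol=1,\quad\rvol=2,\quad L^2=0,\quad L\cdot A=2,\quad A^2=-\tfrac1k,\quad\vol(L+A)\leq4.
\]
But $X$ has a singular point of type $A_{k-1}$, so these surfaces are unbounded. Here $\md=1/k$. Hence Conjectures 1.3 and 1.4 and Theorem 1.5 of \cite{Zhu23} all become false if ``klt'' is replaced by ``plt''.
\end{example}

For the last two examples, let $\sigma\colon Z\to\bP^2$ be the blow-up of a point, with exceptional curve $P$. Let $B_Z$ be one half of a smooth curve, chosen so that $N=K_Z+B_Z$ is ample. For all $x\geq0$ we have $\vol(N+xP)\leq\vol(\sigma_*N)$.

\begin{example}\label{ex2}
Let $C$ be an elliptic curve. Put $X=Z\times C$, $B=B_Z\times C$, and $A=Z\times\{0\}+k(P\times C)$ for $k\in\bN$. These are klt stable minimal models with coefficients in the DCC set $\frac12\bN$. The invariants $\Ivol$ and $\rvol$ are constant, and $\vol(L+A)=3\vol(N+kP)$ is bounded. The coefficients of $A$ are unbounded, so the models are unbounded. Thus the last assertion of Theorem \ref{conjecture} needs its hypothesis on $\Phi$.
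\end{example}

\begin{example}
Let $f\colon X=\bP(\cO_Z\oplus\cO_Z(kP))\to Z$, with disjoint sections $S_0$ and $S_\infty\sim S_0+kf^*P$. Put $B=S_0+S_\infty+f^*B_Z$. Let $A$ be a general member of the pencil spanned by $S_\infty$ and $S_0+kf^*P$; it is a section of $f$. Then $L\sim_\bQ f^*N$ and $(X,B),A\in\cS_{lc}(3,\{\frac12,1\})$. The Iitaka volume is constant, $\rvol=\md=1$, and
\[
\vol(L+A)=3\int_0^1\vol(N+xkP)\,dx
\]
is bounded. However $\hgt=kN\cdot P$, so these models are unbounded by Theorem \ref{converse}. Outside the klt case, the height in Theorem \ref{main} therefore cannot be replaced by $\vol(K_X+B+A)$.
\end{example}

\end{document}
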